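\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Q}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\renewcommand{\P}{{\bf P}}
\newcommand{\Hur}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title{A short proof of the Picard rank conjecture\\ for covers of degree at most five}
\author{Claude}
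\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Deopurkar and Patel that every line bundle on the simple Hurwitz space $\Hur_{d,g}$ is torsion when $d\le 5$. The geometric study of the Maroni and Casnati--Ekedahl divisors is replaced by a term by term comparison of degrees of line bundles on $\P^1$.
\end{abstract}

\section{Introduction}

The simple Hurwitz space $\Hur_{d,g}$ is the moduli space of simply branched covers $C\to\P^1$ of degree $d$ and genus $g$, taken up to isomorphisms of the source and the target. The \emph{Picard rank conjecture} (see \cite{DE}) predicts that it carries no line bundles of infinite order. The purpose of this paper is to give a short proof of the main theorem of Deopurkar and Patel \cite{DP}.

\begin{maintheorem}\label{thm:main}
For $2\le d\le 5$ and every $g\ge 0$, we have $\Pic_\Q\Hur_{d,g}=0$.
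\end{maintheorem}

Degrees two and three are treated in Proposition~\ref{prop:deg3}, degree four in Proposition~\ref{prop:deg4}, and degree five in Proposition~\ref{prop:deg5}.

The case $d=2$ goes back to Cornalba and Harris \cite{CH}, and the case $d=3$ to Stankova-Frenkel \cite{SF}. The proof in \cite{DP} bounds the Picard rank of a partial compactification from above and from below. The upper bound requires finding all the divisors along which certain vector bundles on $\P^1$ become unbalanced. This uses Tyomkin's theorem on Severi varieties, results of Ohbuchi and Coppens on scrollar invariants, and the Recillas correspondence. The lower bound comes from test curves.

Canning and Larson \cite{CL1}, building on the work of Bolognesi and Vistoli in degree three \cite{BV}, embedded a large open part of the Hurwitz stack in a vector bundle over a stack of bundles on $\P^1$. Their lower bounds for the codimension of the remaining non-factoring covers are $(g+3)/4-4$ in degree four and $(g+4)/5-16$ in degree five. These rule out divisors for $g\ge 18$ and $g\ge 82$, respectively. In \cite{CL2} they used this framework, together with computations of boundary classes, to find the integral Picard groups for all $g\ge2$.

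In higher degree, Mullane \cite{Mu} proved the conjecture for $d\ge g$. Landesman and Levy \cite{LL} proved it for $g$ large compared to $d$; see \cite{Ma} for an explicit range. A recent preprint of Wen \cite{Wen} treats all the remaining cases, and takes the case $d\le5$ from \cite{DP}.

Our argument runs as follows. A cover of degree $3$, $4$, or $5$ determines two vector bundles $E$ and $F$ on $\P^1$. Its equations form a section of a third bundle $W$, built from $E$ and $F$. Let $U$ be the open set of covers with $H^1(W)=0$.
\begin{enumerate}
\item The determinants of the natural vector bundles on the Hurwitz space are torsion, because the branch points never collide.
\item After choosing bases for four of these bundles, the inclusion of $U$ in the Hurwitz space factors through a variety with trivial Picard group. Hence $\Pic_\Q U=0$.
\item The complement of $U$ contains no divisor unless $(d,g)$ is $(4,3)$, $(5,3)$, or $(5,4)$. In these cases it contains at most one, which is the zero locus of a determinant.
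\end{enumerate}

The new ingredient is the proof of (3). The covers with given $E$ and $F$ have codimension at least
\[ h^1(\End E)+h^1(\End F)-h^1(W), \]
and the difficulty lies in the negative term. The monodromy of the cover forces most summands of $W$ to have non-negative degree. We cancel each of the others against its own summand of $\End E\oplus\End F$. There is enough freedom in this pairing to leave a positive remainder in every genus. As a result, we need no Severi varieties, no classification of Maroni or Casnati--Ekedahl divisors, no compactification, and no test curves. Beyond standard tools, we use only the existence of the Hurwitz scheme and the structure theorem for covers of low degree, both of which \cite{DP} also uses.

The other ingredients are adapted from earlier work, and we prove them in the form we need. Step (1) is well known. Step (2) is a lighter version of the construction in \cite{BV,CL1}, in which no stack has to be identified. The parameter count above appears in \cite{DP}. The constraints on the summands of $W$ are those of Bhargava \cite[Lemma~10]{Bh} and Canning and Larson \cite[\S5]{CL1}. Some of them occur in \cite{DP}; see also \cite{FV}.

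\subsection{Notation}
The ground field is $\CC$. We put $n=g+d-1$, so that a cover has $2n$ branch points. We assume $d\in\{3,4,5\}$ except where $d=2$ is mentioned.

Let $H$ be the space of simply branched covers $\alpha\colon C\to\P^1$ of a fixed line, of degree $d$, with $C$ smooth and connected of genus $g$. The monodromy group of such a cover is transitive and generated by transpositions, so it is $S_d$. In particular, the cover has no non-trivial automorphisms. By \cite{Fu}, $H$ is an irreducible fine moduli space, finite and \'etale over the complement of the discriminant in $\P^{2n}$. It is therefore smooth and affine of dimension $2n$. The coarse moduli space $\Hur_{d,g}$ is the geometric quotient $H/\PGL_2$. We write
\[ \mathcal C\xrightarrow{\ \alpha\ }\P^1\times H\xrightarrow{\ \pi\ }H \]
for the universal cover. For a vector bundle $E$, we set $\P E=\Proj\Sym E$.

\section{Preliminaries}

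This section collects two elementary facts about Picard groups and recalls the equations of covers of low degree.

\subsection{Picard groups and group actions}

\begin{lemma}\label{lem:unframe}
If $\Pic_\Q H=0$, then $\Pic_\Q\Hur_{d,g}=0$.
\end{lemma}
\begin{proof}
Given a line bundle on $\Hur_{d,g}$, the pullback to $H$ of some positive power has a nowhere vanishing section $s$. For $x\in H$, the function $\gamma\mapsto s(\gamma x)/s(x)$ is a unit on $\PGL_2$, hence constant. So $s$ is invariant and descends to the quotient.
\end{proof}

\begin{lemma}\label{lem:bases}
Let $A_1,\dots,A_m$ be vector bundles on a smooth variety $S$, and let $X\to S$ parametrize the choices of a basis in the fiber of each $A_i$. The kernel of $\Pic S\to\Pic X$ is generated by the line bundles $\det A_i$.
\end{lemma}
\begin{proof}
We obtain $X$ from the vector bundle $\bigoplus A_i^{\oplus\rk A_i}$ by removing, for each $A_i\ne0$, the irreducible divisor where the chosen vectors are dependent. The class of this divisor is $\det A_i$.
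\end{proof}

\subsection{The equations of a cover}

Let $E$ and $F$ be vector bundles of ranks $d-1$ and $d(d-3)/2$ on a variety. Set
\[
W(E,F)=\begin{cases}
\Sym^3E\otimes\det E^\vee & \text{if } d=3,\\
F^\vee\otimes\Sym^2E & \text{if } d=4,\\
\wedge^2F\otimes E\otimes\det E^\vee & \text{if } d=5.
\end{cases}
\]
On the fibers of $\P E$, a section $w$ of $W(E,F)$ gives a binary cubic, a pair of conics, or a skew symmetric $5\times5$ matrix of linear forms. Let $Z(w)\subset\P E$ be the subscheme cut out by the cubic, by the two conics, or by the five $4\times4$ Pfaffians.

The following structure theorem is due to Miranda \cite{Mi}, Casnati and Ekedahl \cite[Theorems~2.1, 3.4, 4.4]{CE}, and Casnati \cite{Ca}. See also the account in \cite[\S3]{CL1}.

\begin{theorem}\label{thm:structure}
Let $\alpha\colon X\to S$ be a finite flat map of degree $d\in\{3,4,5\}$ between smooth varieties. Let $E=(\alpha_*O_X/O_S)^\vee\subset\alpha_*\omega_\alpha$.
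\begin{enumerate}
\item The map $\alpha^*E\to\omega_\alpha$ embeds $X$ in $\P E$, with $O_X(1)=\omega_\alpha$. Each fiber of $\alpha$ spans the corresponding fiber of $\P E$.
\item There is an exact sequence of vector bundles $0\to F\to\Sym^2E\to\alpha_*\omega_\alpha^{2}\to0$.
\item We have $X=Z(w)$ for a section $w$ of $W(E,F)$. For $d=4$ and $5$, the two conics or the five Pfaffians of $w$ form a basis of $F$ in each fiber.
\end{enumerate}
\end{theorem}

We denote the bundles of a cover $\alpha\in H$ by $E_\alpha$ and $F_\alpha$, and those of the universal cover by $\E$ and $\F$. Riemann--Roch and the sequence in (2) give
\[ \deg E_\alpha=n \quad\text{and}\quad \deg F_\alpha=(d-3)n. \]
In the other direction, we need only the following observation.

\begin{lemma}\label{lem:open}
Let $T$ be a smooth variety, $E$ and $F$ bundles of the above ranks on $\P^1\times T$, and $w$ a section of $W(E,F)$. The points $t\in T$ for which $Z(w_t)\to\P^1$ belongs to $H$ form an open set $Y$, and $t\mapsto Z(w_t)$ is a morphism $Y\to H$.
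\end{lemma}
\begin{proof}
Replace $T$ by the open set over which $Z(w)\to\P^1\times T$ is finite. Then $Z(w)$ has the expected codimension $d-2$ in $\P E$, so it is Cohen--Macaulay (see \cite{BE} for the Pfaffian case). Hence it is flat over $\P^1\times T$. The conditions defining $H$ are open in a family of finite flat covers.
\end{proof}

\section{The splitting loci}

Consider the open set
\[ U=\{\alpha\in H\mid H^1(\P^1,W(E_\alpha,F_\alpha))=0\}. \]
We show that $\Pic_\Q U=0$, and then reduce the study of its complement to a numerical question about $E_\alpha$ and $F_\alpha$.

\subsection{The Picard group of $U$}

\begin{lemma}\label{lem:torsion}
Let $\cG$ be a twist of $\E$, $\F$, or $\alpha_*\omega_\alpha^2$ by a line bundle from $\P^1$. Then $\cG|_{\{0\}\times H}$ has torsion determinant. If $R^1\pi_*\cG=0$, then so does the vector bundle $\pi_*\cG$.
\end{lemma}
\begin{proof}
We compute in rational Chow rings. Let $h$ be the pullback of the class of a point of $\P^1$, so that $h^2=0$. The hyperplane class of $\P^{2n}$ vanishes on the complement of the discriminant. Therefore the branch divisor in $\P^1\times H$ has class $2nh$.

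The ramification divisor $R\subset\mathcal C$ maps isomorphically to the branch divisor and is \'etale over $H$. We have $c_1(\omega_\alpha)=R$ and $c_1(\omega_{\mathcal C/H})=R-2h$, so adjunction gives $R^2=Rh$. The ring $\Q[R,h]$ is thus spanned by $1$, $h$, $R$, and $Rh$, and $\alpha_*$ carries it into $\Q[h]$. By Grothendieck--Riemann--Roch,
\[ \ch(\alpha_*\omega_\alpha^m)=(1-h)\,\alpha_*\bigl(e^{mR}\td T_{\mathcal C/H}\bigr)\in\Q[h]. \]
Since $\alpha_*\omega_\alpha=O\oplus\E$, the Chern character of $\E$ lies in $\Q[h]$. The same follows for $\Sym^2\E$, for $\F$, and for $\cG$. Hence both $\ch(\cG|_{\{0\}\times H})$ and $\ch(R\pi_*\cG)=\pi_*((1+h)\ch\cG)$ are constants.
\end{proof}

\begin{proposition}\label{prop:U}
We have $\Pic_\Q U=0$.
\end{proposition}
\begin{proof}
Choose $N$ such that $\E(N)$ and $\F(N)$ are globally generated on every fiber of $\pi$. For $\cG=\E(N)$ or $\F(N)$, the evaluation map gives the standard resolution (see \cite{St})
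\begin{equation}\label{eqn:resolution}
0\to O(-1)\otimes\pi^*\pi_*(\cG(-1))\to\pi^*\pi_*\cG\to\cG\to0 .
\end{equation}
Let $X\to U$ parametrize bases of the four bundles $\pi_*(\cG(-1))$ and $\pi_*\cG$. By Lemmas~\ref{lem:bases} and~\ref{lem:torsion}, the kernel of $\Pic U\to\Pic X$ is torsion. Every line bundle on $U$ extends to $H$, so it suffices to show that $\Pic H\to\Pic X$ is zero.

Over $X$, the two resolutions \eqref{eqn:resolution} are given by two matrices of linear forms on $\P^1$. Consider the affine space of all pairs of matrices of these sizes. Let $B$ be the open subset where both matrices are injective at every point of $\P^1$ and their cokernels $E(N)$ and $F(N)$ satisfy $H^1(W(E,F))=0$. By cohomology and base change, the spaces $H^0(W(E,F))$ form a vector bundle $T\to B$. Lemma~\ref{lem:open} gives an open set $Y\subset T$ and a morphism $Y\to H$. Since $B$ is open in an affine space, $\Pic Y=0$.

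The two matrices define a map $X\to B$. The section of $W(\E,\F)$ given by Theorem~\ref{thm:structure} lifts it to a map $X\to Y$, and the composite $X\to Y\to H$ is the projection. Thus $\Pic H\to\Pic X$ factors through $\Pic Y=0$.
\end{proof}

\subsection{The complement of $U$}

In this subsection, $d$ is $4$ or $5$. For bundles $E$ and $F$ on $\P^1$, let $M(E,F)\subset H$ be the set of covers with $E_\alpha\cong E$ and $F_\alpha\cong F$. Only finitely many of these sets are non-empty. Put
\[ c(E,F)=h^1(\End E)+h^1(\End F)-h^1(W(E,F)). \]

\begin{lemma}\label{lem:count}
A non-empty $M(E,F)$ lies in an irreducible closed subset of $H$ of codimension at least $c(E,F)$.
\end{lemma}
\begin{proof}
Write $W=W(E,F)$. By Lemma~\ref{lem:open} and Theorem~\ref{thm:structure}, an open set $Y\subset H^0(W)$ maps to $H$, and the image contains $M(E,F)$. The map is constant on the orbits of $\Aut E\times\Aut F$.

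Let $w\in Y$ be the section that Theorem~\ref{thm:structure} attaches to a cover $\alpha\colon C\to\P^1$ in $M(E,F)$. Suppose that $(a,b)$ fixes $w$. Then $a$ induces an automorphism of the cover, which must be trivial. So $a$ acts on $O_C(1)=\omega_\alpha$, and hence on $E\subset\alpha_*\omega_\alpha$, by a scalar. The quadrics of $w$ give an injection $F\to\Sym^2E$, which $(a,b)$ preserves up to a scalar. So $b$ is also a scalar. A pair of scalars acts on $W$ by $a^2/b$ if $d=4$ and by $b^2/a^3$ if $d=5$. Therefore the stabilizer of $w$, and hence that of a general point of $Y$, has dimension at most one.

It follows that the image of $Y$ has dimension at most
\[ h^0(W)-h^0(\End E)-h^0(\End F)+1 . \]
We have $\deg W=2n$ and $\rk W+1=(\rk E)^2+(\rk F)^2$; the second identity reads $12+1=9+4$ or $40+1=16+25$. By Riemann--Roch, the displayed number is $2n-c(E,F)$.
\end{proof}

Call a pair $(E,F)$ \emph{special} if it is the pair of bundles of a cover in $H\setminus U$.

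\begin{proposition}\label{prop:criterion}
We have $\Pic_\Q\Hur_{d,g}=0$ in each of the following situations.
\begin{enumerate}
\item Every special pair has $c\ge2$.
\item One special pair has $c=1$, and all the others have $c\ge2$. Moreover, there is a map $\mu$ between vector bundles on $H$, of equal rank and with torsion determinants, which is invertible on $U$ but not on all of $H$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:count}, $U$ is non-empty. Its complement contains no divisor in case (1) and at most one irreducible divisor in case (2). In case (2), the divisor of $\det\mu$ is a positive multiple of that divisor, whose class is therefore torsion. In both cases $\Pic_\Q H=\Pic_\Q U$. Now apply Proposition~\ref{prop:U} and Lemma~\ref{lem:unframe}.
\end{proof}

\subsection{Splitting types}

Fix a cover in $H$, and write its bundles as
\[ E=\bigoplus O(e_i),\quad e_1\le e_2\le\cdots, \qquad F=\bigoplus O(f_i),\quad f_1\le f_2\le\cdots. \]
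We abbreviate these to $E=(e_1,e_2,\dots)$ and $F=(f_1,f_2,\dots)$. Since $\alpha_*O_C=O\oplus E^\vee$ and $C$ is connected, we have $e_1\ge1$.

Let $K$ be the function field of $\P^1$. The summands of $E$ give coordinates $x_1,\dots,x_{d-1}$ on the generic fiber $\P^{d-2}_K$ of $\P E$. Each coefficient of $w$ in these coordinates is a section of a summand of $W(E,F)$. If a summand has negative degree, then its coefficient vanishes, as do those of all summands of smaller or equal degree. Let $\Gamma\subset\P^{d-2}(\overline K)$ be the $d$ points of the geometric generic fiber of the cover.

\begin{lemma}\label{lem:hyperplane}
No hyperplane defined over $K$, or over a quadratic extension of $K$, meets $\Gamma$.
\end{lemma}
\begin{proof}
The absolute Galois group of such a field acts on $\Gamma$ through $S_d$ or $A_d$, hence transitively. A hyperplane as in the statement that meets $\Gamma$ would therefore contain $\Gamma$. But $\Gamma$ spans $\P^{d-2}$.
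\end{proof}

Set $e_{ij}=e_i-e_j$ and $f_{ij}=f_i-f_j$, and let $\phi(x)=h^1(O(-x))=\max(x-1,0)$. If $W(E,F)=\bigoplus_I O(-u_I)$, then
\begin{equation}\label{eqn:c}
c(E,F)=\sum_{i>j}\phi(e_{ij})+\sum_{i>j}\phi(f_{ij})-\sum_I\phi(u_I).
\end{equation}
The cover lies outside $U$ exactly when some $u_I$ is at least $2$. We cancel the negative terms of \eqref{eqn:c} by means of the next lemma.

\begin{lemma}\label{lem:zigzag}
Suppose that $r_0\ge u_1\le r_1\ge u_2\le\dots\ge u_m\le r_m$, that is, each $u_i$ is bounded above by both of its neighbors. Then
\[ \sum\phi(r_i)-\sum\phi(u_i)\ge\phi(\max r_i). \]
\end{lemma}
\begin{proof}
Let $r_k$ be the maximum. Pair $u_i$ with $r_{i-1}$ for $i\le k$ and with $r_i$ for $i>k$, and use that $\phi$ is non-decreasing.
\end{proof}

Finally, we record the map $\mu$ that serves in two of the three exceptional cases.

\begin{lemma}\label{lem:evaluation}
If $g=d-1$, the evaluation map $\mu\colon\pi_*(\E(-2))\to\E(-2)|_{\{0\}\times H}$ is a map between bundles of rank $g$ with torsion determinants. It fails to be invertible exactly at the covers with $e_1=1$.
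\end{lemma}
\begin{proof}
For every cover, $E(-2)$ has rank $g$, degree zero, and no $H^1$. With Lemma~\ref{lem:torsion}, this gives the first assertion. The kernel of $\mu$ at a cover is $H^0(E(-3))$. It is non-zero exactly when $E\ne(2,\dots,2)$, that is, when $e_1=1$.
\end{proof}

\section{Degrees two and three}

\begin{proposition}\label{prop:deg3}
The groups $\Pic_\Q\Hur_{2,g}$ and $\Pic_\Q\Hur_{3,g}$ vanish.
\end{proposition}
\begin{proof}
The space $\Hur_{2,0}$ is a point. For $g\ge1$, the space $\Hur_{2,g}$ is the quotient by $S_{2g+2}$ of $M_{0,2g+2}$, which is open in an affine space. Taking norms shows that its Picard group is torsion.

Let $d=3$. The coefficient of $x_1^3$ in $w$ is a section of the summand of $W(E,F)$ of least degree. It is non-zero, since $[1:0]\notin\Gamma$ by Lemma~\ref{lem:hyperplane}. So all the summands have non-negative degree, and $U=H$. Proposition~\ref{prop:U} and Lemma~\ref{lem:unframe} finish the proof.
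\end{proof}

\section{Degree four}

Here $w$ is a pair of conics $(Q_1,Q_2)$. The coefficient of $x_ix_j$ in $Q_k$ is a section of $O(-u_{ijk})$, where
\[ u_{ijk}=f_k-e_i-e_j \qquad (1\le i\le j\le3,\ 1\le k\le2). \]
The largest of these numbers is $u_{112}$.

\begin{lemma}\label{lem:constraints4}
For every cover in $H$, the numbers $u_{111}$, $u_{132}$, and $u_{222}$ are at most zero.
\end{lemma}
\begin{proof}
If $u_{111}>0$, then neither conic involves $x_1^2$, so $[1:0:0]\in\Gamma$. If $u_{132}>0$, then $Q_2$ is a form in $x_2$ and $x_3$, so it factors over an extension of $K$ of degree at most two. If $u_{222}>0$, then $x_3$ divides $Q_2$. Since $Q_2\ne0$, each of these contradicts Lemma~\ref{lem:hyperplane}.
\end{proof}

\begin{proposition}\label{prop:special4}
A special pair has $c\ge2$ unless $g=3$, $E=(1,2,3)$, and $F=(2,4)$, in which case $c=1$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:constraints4}, only $u_{112}$ and $u_{122}$ can be positive, and
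\[ f_{21}\ge u_{112}\le e_{31},\qquad e_{21}\ge u_{122}\le e_{32}. \]
Equation \eqref{eqn:c} and Lemma~\ref{lem:zigzag} give
\[ c\ge\phi(\max(f_{21},e_{31}))+\phi(\max(e_{21},e_{32})). \]
A special pair has $u_{112}\ge2$, so $c\ge1$. If $c=1$, then $u_{112}=f_{21}=e_{31}=2$ and $e_{21}=e_{32}=1$. Thus $E=(e_1,e_1+1,e_1+2)$ and $F=(2e_1,2e_1+2)$. From $\deg E=\deg F$ we get $e_1=1$.
\end{proof}

\begin{proposition}\label{prop:deg4}
The group $\Pic_\Q\Hur_{4,g}$ vanishes.
\end{proposition}
\begin{proof}
By Propositions~\ref{prop:criterion} and~\ref{prop:special4}, we may assume that $g=3$ and that the exceptional pair occurs. Take $\mu$ from Lemma~\ref{lem:evaluation}. It degenerates at the exceptional pair. Wherever it degenerates, we have $e_1=1$, and hence $f_1\le2$ by Lemma~\ref{lem:constraints4}. Then $f_2\ge4$ and $u_{112}\ge2$. So $\mu$ is invertible on $U$.
\end{proof}

\section{Degree five}

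Here $w$ is a skew symmetric matrix $(m_{ij})$ of linear forms in $x_1,\dots,x_4$, and $\Gamma$ is the locus where its rank is at most two. The coefficient of $x_k$ in $m_{ij}$ is a section of $O(-u_{ijk})$, where
\[ u_{ijk}=n-f_i-f_j-e_k \qquad (1\le i<j\le5,\ 1\le k\le4). \]
These numbers are non-increasing in each index, and the largest is $u_{121}$.

\begin{lemma}\label{lem:constraints5}
For every cover in $H$, we have $u_{ijk}\le0$ whenever $i+j+k\ge8$.
\end{lemma}
\begin{proof}
It is enough to treat the seven triples with $i+j+k=8$. For each, we show that $u_{ijk}>0$ makes $\Gamma$ meet a plane defined over $K$, contrary to Lemma~\ref{lem:hyperplane}. Let $p=[1:0:0:0]$, and let $\ell$ be the line $x_3=x_4=0$.
\begin{itemize}
\item If $u_{251}>0$, the first two rows vanish at $p$. If $u_{341}>0$, the upper left $4\times4$ block vanishes at $p$. If $u_{242}>0$, this block vanishes at any point of $\ell$ where $m_{34}=0$. In each case the rank is at most two at that point.
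\item If $u_{152}>0$, the first row vanishes on $\ell$. Four of the Pfaffians then vanish on $\ell$, and the fifth has a zero on $\ell$.
\item Consider the Pfaffian $Q=m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23}$, which is non-zero and vanishes on $\Gamma$. If $u_{143}>0$ or $u_{233}>0$, then $x_4$ divides $Q$. If $u_{134}>0$, then $Q=m_{14}m_{23}$. In each case $Q$ factors over $K$.\qedhere
\end{itemize}
\end{proof}

\begin{proposition}\label{prop:special5}
A special pair has $c\ge2$ except in the following two cases, in which $c=1$:
\begin{enumerate}
\item $g=3$, $E=(1,2,2,2)$, and $F=(2,2,3,3,4)$;
\item $g=4$, $E=(1,2,2,3)$, and $F=(2,3,3,4,4)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:constraints5}, only the thirteen numbers $u_{ijk}$ with $i+j+k\le7$ can be positive. They satisfy
\begin{gather*}
u_{121}\le f_{51},\quad u_{151}\le f_{21},\quad u_{124}\le f_{32},\quad u_{232}\le f_{43},\\
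u_{241}\le f_{54},\quad u_{142}\le e_{32},\quad u_{133}\le e_{43},\\[4pt]
e_{41}\ge u_{131}\le f_{41}\ge u_{122}\le f_{52},\\[4pt]
e_{31}\ge u_{141}\le f_{31}\ge u_{123}\le f_{42}\ge u_{231}\le f_{53}\ge u_{132}\le e_{42}.
\end{gather*}
Indeed, in each inequality, subtracting the bound from $u_{ijk}$ raises one index and brings the sum of the indices to $8$. For instance, $u_{141}-e_{31}=u_{143}\le0$ and $u_{141}-f_{31}=u_{341}\le0$.

Each of the thirteen numbers appears once in this list, and no $e_{ij}$ or $f_{ij}$ appears twice. We cancel the first seven pairs in \eqref{eqn:c} and apply Lemma~\ref{lem:zigzag} to the two chains. With
\[ r=\max(e_{31},e_{42},f_{31},f_{42},f_{53})\le\max(e_{41},f_{41},f_{52}), \]
the result is
\[ c\ge2\phi(r). \]
This proves the proposition when $r\ge2$.

Suppose that $r\le1$. A special pair has $u_{121}\ge2$, while the numbers
\[ u_{251}=u_{121}-f_{31}-f_{53},\quad u_{341}=u_{121}-f_{31}-f_{42},\quad u_{233}=u_{121}-f_{31}-e_{31} \]
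are at most zero. So all three are zero, and $f_{31}=f_{42}=f_{53}=e_{31}=1$. Since $\sum f_i=2n$, we also get $0=u_{251}+u_{341}=f_1-2e_1$. Therefore
\[ F=(0,\epsilon,1,1+\epsilon,2)\otimes O(2e_1),\qquad \epsilon\in\{0,1\}, \]
and $E(-e_1)$ is $(0,0,1,1)$, $(0,1,1,1)$, or $(0,1,1,2)$. Let $s\in\{2,3,4\}$ be the degree of $E(-e_1)$. The relation $\deg F=2\deg E$ says that $e_1=s-2-\epsilon$. As $e_1\ge1$, three possibilities remain, and we compute $c$ from \eqref{eqn:c}:
\[
\begin{array}{c|ccc|c}
(s,\epsilon)&g&E&F&c\\ \hline
(3,0)&3&(1,2,2,2)&(2,2,3,3,4)&0+2-1=1\\
(4,1)&4&(1,2,2,3)&(2,3,3,4,4)&1+2-2=1\\
(4,0)&8&(2,3,3,4)&(4,4,5,5,6)&1+2-1=2
\end{array}
\]
The first two rows are the stated exceptions.
\end{proof}

\begin{proposition}\label{prop:deg5}
The group $\Pic_\Q\Hur_{5,g}$ vanishes.
\end{proposition}
\begin{proof}
By Propositions~\ref{prop:criterion} and~\ref{prop:special5}, we may assume that $g$ is $3$ or $4$ and that the exceptional pair occurs. We must supply the map $\mu$.

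For $g=4$, take $\mu$ from Lemma~\ref{lem:evaluation}. It degenerates at the exceptional pair. Suppose that it degenerates at a cover in $U$. Then $e_1=1$, and $u_{121}\le1$ gives $f_1+f_2\ge6$. Since $\sum f_i=16$, we get $f_3+f_4\le6$. But then $u_{341}\ge1$, contrary to Lemma~\ref{lem:constraints5}.

For $g=3$, the line bundle $\omega_\alpha\otimes\alpha^*O(-3)$ has degree $-1$. Hence $H^0(E(-3))=0$, and every cover has $E=(1,2,2,2)$. Take the multiplication map
\[ \mu\colon\Sym^2\pi_*(\E(-2))\to\pi_*\bigl((\alpha_*\omega_\alpha^2)(-4)\bigr), \]
whose fiber at a cover is $\Sym^2H^0(\omega_C)\to H^0(\omega_C^2)$. Both bundles have rank six, and their determinants are torsion by Lemma~\ref{lem:torsion}. We have $\Sym^2H^0(E(-2))=H^0((\Sym^2E)(-4))$, so the kernel of $\mu$ at a cover is $H^0(F(-4))$. This is non-zero for the exceptional pair. For a cover in $U$, the inequality $u_{121}\le1$ gives $f_1+f_2\ge5$. Then $f_4\ge f_3\ge3$, and $\sum f_i=14$ gives $f_5\le3$. So $\mu$ is invertible on $U$.
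\end{proof}

\end{document}
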